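\documentclass[preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\MSbar}{\overline{\rm MS}}
\newcommand{\dd}{{\rm d}}
\allowdisplaybreaks

\begin{document}

\title{Quark mass relation at five-loop order:\\
the contributions with four closed quark loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We compute analytically the five-loop terms with four closed quark loops in
  the relation between the on-shell and the $\MSbar$ mass of a heavy quark,
  including all loops of the heavy quark itself. They follow from a formula
  which gives the terms with the maximal number of quark loops at every order
  as polynomials in zeta values. For a second, lighter massive quark we obtain
  the corresponding five-loop terms through second order in the mass ratio.
  Five-loop terms with fewer quark loops are not computed.
\end{abstract}

\maketitle

The charm, bottom and top quark masses are input to most precision tests of the
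Standard Model, from $B$-meson and Higgs boson decays to electroweak fits.
Different observables call for different mass definitions. The conversions
between them usually pass through the relation between the on-shell (OS) mass
$M$ and the $\MSbar$ mass $m(\mu)$, which is therefore needed to high order.

The one-, two- and three-loop terms of this relation were obtained in
Refs.~\cite{Tarrach}, \cite{Gray} and \cite{CS,MvR}. Marquard, Smirnov, Smirnov
and Steinhauser computed the four-loop term with an uncertainty of
3\%~\cite{MSSS}, later reduced to 0.2\%~\cite{MSSSW}. Several four-loop colour
structures are known analytically~\cite{Lee,Laporta,FLSS21}. Recently all
fermionic ones have been determined with high precision, including the
dependence on a second quark mass~\cite{FLSS26}.

Much less is known at five loops. The logarithms of $\mu$ follow from the
anomalous dimension~\cite{BCK}, and there are estimates of the constant
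term~\cite{KM}. The contribution from a chain of massless quark loops is known
exactly~\cite{BB94,BB95}. Ball, Beneke and Braun included charm and bottom
loops in such chains and tabulated numerical values of their sum for fixed
flavour numbers and masses~\cite{BBB}. To our knowledge no five-loop
coefficient involving a massive quark loop has been given analytically.

In this Letter we obtain the terms with the maximal number of quark loops,
massless or of mass $M$, in closed form at every order. At five loops these are
five colour structures, four of which contain massive loops. A second massive
quark adds ten more, which we expand through second order in the mass ratio.
This is not the complete five-loop relation: the structures with fewer quark
loops, which are expected to dominate numerically, remain open. Similar chains
have long been studied for the lepton anomalous magnetic
moment~\cite{LS,AGR,SLK}, where there is no overall ultraviolet divergence.

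We first reduce the problem to one-dimensional integrals and evaluate them by
integration by parts. We then give the five-loop results, add the second mass,
and compare with the literature.

Let $\alpha_s=\alpha_s(\mu)$ be the $\MSbar$ coupling with $n_f$ active
flavours, and write
\begin{equation}
  z_m=\frac{m(\mu)}{M}=\sum_{n\ge0}\Big(\frac{\alpha_s}{\pi}\Big)^n z_m^{(n)}\,,
  \qquad
  z_m^{(n+1)}=C_FT^nZ_n+\ldots\,,
  \label{def}
\end{equation}
where the dots stand for terms with fewer than $n$ quark loops, and $C_F=4/3$,
$T=1/2$ in QCD. There are $n_l$ massless flavours, $n_h$ of mass $M$ and $n_m$
of mass $xM$. The quantity $Z_n$ is a homogeneous polynomial of degree $n$ in
these numbers. The corresponding term of the inverse relation $M/m(\mu)$ is
$-C_FT^nZ_n$.

Shrinking the $n$ quark loops of an $(n+1)$-loop diagram leaves a one-loop
diagram. Hence $Z_n$ comes from the one-loop self energy with $n$ bubbles in
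the gluon line. Mass counterterm insertions raise the order without adding a
quark loop and do not contribute. Let $Q$ be the Euclidean gluon momentum and
\begin{equation}
  y=\frac{Q^2}{M^2}=4\sinh^2\frac t2\,,\qquad v=\frac1y\,,\qquad
  s=\sqrt{1+4v}\,,\qquad r=(1-2v)s\,.
\end{equation}
An $\MSbar$-subtracted bubble multiplies the transverse gluon propagator by
$\alpha_sTP/(3\pi)$. For the three kinds of quark the standard one-loop vacuum
polarization gives
\begin{equation}
  P_l=L-c\,,\qquad P_h=H-c\,,\qquad P_m=P_l+D(y/x^2)\,,
\end{equation}
with
\begin{equation}
  L=\ln y\,,\qquad H=4v+rt\,,\qquad D(y)=H-L\,,\qquad
  c=\frac53+\ln\frac{\mu^2}{M^2}\,.
\end{equation}
We will use the limits
\begin{equation}
  H=\frac53+O(y)\quad(y\to0)\,,\qquad
  D=\frac6y+O\Big(\frac{\ln y}{y^2}\Big)\quad(y\to\infty)\,.
  \label{limits}
\end{equation}

Our only other input is the result of Beneke and Braun for massless
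bubbles~\cite{BB94,BB95}. If the gluon propagator is multiplied by $y^{-u}$,
the one-loop mass shift is $MC_F(\alpha_s/\pi)G(u)$ with
\begin{equation}
  G(u)=\frac32\,(1-u)\,\frac{\Gamma(u)\Gamma(1-2u)}{\Gamma(3-u)}\,.
\end{equation}
If all $n_f$ flavours in the bubbles are massless, $Z_n$ equals
\begin{equation}
  Z_n^0=-\Big(-\frac{n_f}{3}\Big)^n
  \Big\{n!\,[u^n]\,e^{cu}G(u)-\frac{3g_{n+1}}{4(n+1)}\Big\}\,.
  \label{BB}
\end{equation}
Here $[u^n]$ extracts a Laurent coefficient at $u=0$, and
\begin{equation}
  \sum_{n\ge0}g_nu^n=
  \frac{(3+2u)\,\Gamma(4+2u)}{9\,\Gamma(1-u)\Gamma(2+u)^2\Gamma(3+u)}\,.
\end{equation}
With $\zeta_n=\zeta(n)$, the coefficients needed at four and five loops are
\begin{equation}
  g_4=-\tfrac{65}{48}-\tfrac53\zeta_3+3\zeta_4\,,\qquad
  g_5=\tfrac{451}{288}+\tfrac{35}{18}\zeta_3+\tfrac52\zeta_4-6\zeta_5\,.
\end{equation}
The angular average of the one-loop integrand is the inverse Mellin transform
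of $G$, cf.\ Ref.~\cite{Neubert}. In our variables
\begin{equation}
  G(u)=\frac14\int_0^\infty\dd t\,W\,y^{-u}\,,\qquad
  W=3+2e^{-t}-e^{-2t}=\frac{s\,(1-r)}{2v^2}\,,
  \label{W}
\end{equation}
for $0<{\rm Re}\,u<1/2$. To verify this, put $\theta=e^{-t}$ and
$y=(1-\theta)^2/\theta$, which gives three Beta integrals.

Now subtract from the chain with massive bubbles the same chain with massless
ones. The only subdivergences are those of the bubbles. The overall $\MSbar$
counterterm is independent of the masses and cancels. By Eq.~(\ref{limits}) the
remaining integral converges, so it can be taken in four dimensions. For
arbitrary $x$ we thus have
\begin{equation}
  Z_n=Z_n^0-\frac{1}{4\cdot3^n}\int_0^\infty\dd t\,W
  \Big[(n_lP_l+n_mP_m+n_hP_h)^n-(n_fP_l)^n\Big]\,.
  \label{int}
\end{equation}

Consider first $n_m=0$ and define
\begin{equation}
  Y_k(u)=\int_0^\infty\dd t\,W\,y^{-u}H^k\,,\qquad Y_0=4G\,.
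\end{equation}
By Eq.~(\ref{limits}), $Y_k-(-\partial_u)^kY_0$ is analytic for
$-1<{\rm Re}\,u<1/2$. The pole part of $Y_k$ at $u=0$ is therefore exactly
$3\,k!/u^{k+1}$, and
\begin{equation}
  \int_0^\infty\dd t\,WL^j(H^k-L^k)
  =(-1)^jj!\,[u^j]Y_k-(-1)^{j+k}(j+k)!\,[u^{j+k}]Y_0\,.
  \label{mom}
\end{equation}
For a sequence of Laurent series $F_k(\delta)$ we abbreviate
\begin{equation}
  {\cal S}_n[F;\Lambda,a,b]=\sum_{\substack{j,k\ge0\\ j+k\le n}}
  \frac{n!\,\Lambda^{n-j-k}(-a)^jb^k}{k!\,(n-j-k)!}\,[\delta^j]F_k(\delta)\,.
\end{equation}
Expand the powers in Eq.~(\ref{int}) and insert Eq.~(\ref{mom}). The
subtraction terms cancel against the part of Eq.~(\ref{BB}) which comes from
the regular part of $G$. The pole of $G$ produces a term $c^{n+1}$, and we find
\begin{equation}
  Z_n=-\frac{1}{4\cdot3^n}\Big\{{\cal S}_n[Y(\delta);-c\,n_f,n_l,n_h]
  +3(-n_f)^n\,\frac{c^{n+1}-g_{n+1}}{n+1}\Big\}\,.
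  \label{all}
\end{equation}

It remains to compute $Y_k$. Let
$\langle f\rangle=\int_0^\infty\dd t\,y^{-u}f$, where the ranges $t<1$ and
$t>1$ are continued in $u$ separately. Total derivatives then integrate to
zero. The same function $r$ appears in $W$ and in $H$, and Eq.~(\ref{W}) gives
$Y_k=O_k-E_k$ with
\begin{equation}
  O_k=\frac12\Big\langle\frac{sH^k}{v^2}\Big\rangle\,,\qquad
  E_k=\frac12\Big\langle\frac{srH^k}{v^2}\Big\rangle
  =\frac12\sum_{a=0}^k\binom ka4^{k-a}
  \big\langle t^av^{k-a-2}s\,r^{a+1}\big\rangle\,.
  \label{OE}
\end{equation}
Since $sr=1+2v-8v^2$ and $r^2=1-12v^2+16v^3$, only the integrals
$I_{a,i}=\langle t^av^i\rangle$ and $\langle t^asv^i\rangle$ occur. We have
$\dd v^w/\dd t=-wsv^w$ and $\dd^2v^w/\dd t^2=w^2v^w+2w(2w+1)v^{w+1}$.
Integration by parts with $w=u+i$ yields
\begin{equation}
  \langle t^asv^i\rangle=\frac{a\,I_{a-1,i}}{u+i}\,,\qquad
  I_{a,i+1}=\frac{a(a-1)I_{a-2,i}-(u+i)^2I_{a,i}}{2(u+i)(2u+2i+1)}\,.
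  \label{IBP}
\end{equation}
These relations reduce everything to the master integrals $A_a=I_{a,0}$. They
are derivatives of the Beta integral $\langle e^{-\lambda t}\rangle$,
\begin{align}
  A_a&=(-\partial_\lambda)^a\,
  \frac{\Gamma(u+\lambda)\Gamma(1-2u)}{\Gamma(1-u+\lambda)}\bigg|_{\lambda=0}
  \nonumber\\
  &=(-\partial_\lambda)^a\,\frac{1}{u+\lambda}\exp\sum_{i\ge2}\frac{\zeta_i}{i}
  \big[(-u-\lambda)^i+(2u)^i-(u-\lambda)^i\big]\bigg|_{\lambda=0}\,.
  \label{A}
\end{align}

In $E_k$ a factor $s$ survives exactly for the odd powers of $t$, and in $O_k$
for the even ones. Hence $E_k=\sum_{a\ {\rm even}}e_{ka}A_a$ with rational
functions $e_{ka}(u)$, whereas $O_k$ contains only odd $a$. The
rules~(\ref{IBP}) commute with the replacement $t^a\to at^{a-1}$, which maps
$H^k$ to $krH^{k-1}$ and thus $O_k$ to $kE_{k-1}$. As $O_k$ has no $A_0$ term,
this determines it:
\begin{equation}
  O_k=k\sum_{a\ {\rm even}}\frac{e_{k-1,a}}{a+1}\,A_{a+1}\,,\qquad
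  Y_k=O_k-\sum_{a\ {\rm even}}e_{ka}A_a\,.
  \label{Y}
\end{equation}
Equations~(\ref{all})--(\ref{Y}) express $Z_n$ as a finite sum for every $n$.
In particular, $Z_n$ is a polynomial with rational coefficients in $n_l$,
$n_h$, $\ln(\mu^2/M^2)$ and $\zeta_2,\zeta_3,\ldots$\,. The constants $\ln2$
and ${\rm Li}_n(1/2)$, familiar from other colour structures, are not needed at
any order.

For $k\le3$ the reduction gives
\begin{align}
  e_{00}={}&-\frac{6}{2-u}\,,\nonumber\\
  e_{10}={}&-\frac6u-\frac4{1+u}+\frac6{1-u}-\frac{10}{2-u}+\frac6{(2-u)^2}\,,
  \nonumber\\
  e_{22}={}&-\frac6{2-u}-\frac{27}{8(1+2u)}-\frac{27}{4(3+2u)}
  -\frac{15}{8(5+2u)}\,,\nonumber\\
  e_{20}={}&-\frac{84}{5u}-\frac{40}{3(1+u)}+\frac{24}{1-u}-\frac{12}{(1-u)^2}
  -\frac8{2-u}+\frac{20}{(2-u)^2}-\frac{12}{(2-u)^3}\nonumber\\
  &+\frac{27}{1+2u}+\frac{60}{3+2u}+\frac{259}{15(5+2u)}\,,\nonumber\\
  e_{32}={}&-\frac{36}u-\frac{24}{1+u}+\frac{36}{2+u}+\frac{144}{5(3+u)}
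  +\frac{192}{35(4+u)}+\frac{18}{1-u}-\frac{30}{2-u}\nonumber\\
  &+\frac{18}{(2-u)^2}-\frac{1413}{280(1+2u)}-\frac{603}{20(3+2u)}
  -\frac{75}{8(5+2u)}\,,\nonumber\\
  e_{30}={}&-\frac{34}u+\frac{44}{3(1+u)}-\frac{90}{2+u}-\frac{392}{5(3+u)}
  -\frac{328}{21(4+u)}-\frac{72}{(1-u)^2}+\frac{36}{(1-u)^3}\nonumber\\
  &+\frac{24}{(2-u)^2}-\frac{60}{(2-u)^3}+\frac{36}{(2-u)^4}
  +\frac{1413}{35(1+2u)}+\frac{268}{3+2u}+\frac{259}{3(5+2u)}\,.
  \label{e}
\end{align}
These functions cover up to three massive loops together with any number of
massless ones, and they also give $O_4$. From Eq.~(\ref{A}),
\begin{align}
  A_0&=u^{-1}+2\zeta_2u+2\zeta_3u^2+9\zeta_4u^3
  +(6\zeta_5+4\zeta_2\zeta_3)u^4+O(u^5)\,,\nonumber\\
  A_1&=u^{-2}+2\zeta_3u-3\zeta_4u^2+6\zeta_5u^3+O(u^4)\,,\nonumber\\
  A_2&=2u^{-3}+4\zeta_4u+(4\zeta_5-8\zeta_2\zeta_3)u^2+O(u^3)\,,\nonumber\\
  A_3&=6u^{-4}+12\zeta_5u+O(u^2)\,,\qquad A_4=24u^{-5}+O(u)\,.
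  \label{Aexp}
\end{align}

At five loops $E_4$ is needed only through order $u^0$. After applying the
first rule in Eq.~(\ref{IBP}), the terms of $2E_4$ with $i\le0$ are
\begin{equation}
  I_{4,-2}+2I_{4,-1}-32I_{4,0}+\frac{48I_{2,-1}}{u-1}+96I_{2,0}
  =-\frac{720}{u^5}-\frac{72}{u^4}+\frac{432}{u^3}+O(u)\,.
\end{equation}
The terms with $i\ge1$ are finite at $u=0$, and their coefficients are listed
in Table~\ref{tabE4}. At $u=0$ the second rule gives
\begin{equation}
  I_{0,i}=-\frac{\kappa_i}2\,,\qquad I_{2,i}=\kappa_i(2\zeta_2+\sigma_i)\,,
  \qquad I_{4,i}=\kappa_i(24\zeta_4-24\zeta_2\sigma_i-12\tau_i)\,,
\end{equation}
where $\kappa_i=(-1)^{i-1}[(i-1)!]^2/(2i-1)!$, $\sigma_i=\sum_{0<a<i}a^{-2}$
and $\tau_i=\sum_{0<a<b<i}(ab)^{-2}$. These terms add up to
$-\frac{2080}{9}\zeta_2-\frac{140608}{77}\zeta_4$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|cccccc}
 $i$ & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
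 $I_{0,i}$ & $256$ & $256$ & $-512$ & $-1024$ & $0$ & $0$\\
 $I_{2,i}$ & $-960$ & $-1152$ & $1536$ & $7680$ & $-49152/5$ & $0$\\
 $I_{4,i}$ & $-16$ & $400$ & $-352$ & $-1664$ & $3584$ & $-2048$
\end{tabular}
\caption{\label{tabE4}Coefficients of $I_{a,i}$, $i\ge1$, in $2E_4$ at $u=0$.}
\end{center}
\end{table}

Altogether, $Y_0=6A_0/(2-u)$ and, to the orders required,
\begin{align}
  Y_1={}&\tfrac{3}{u^2}-\tfrac{39}4+12\zeta_2
  +\big(-\tfrac94+3\zeta_2+6\zeta_3\big)u
  +\big(-\tfrac{165}{16}-18\zeta_2+63\zeta_4\big)u^2\nonumber\\
  &+\big(-\tfrac94-\tfrac{15}4\zeta_2-\tfrac{39}2\zeta_3+18\zeta_4+18\zeta_5
  +24\zeta_2\zeta_3\big)u^3+\ldots\,,\nonumber\\
  Y_2={}&\tfrac{6}{u^3}+\tfrac{15}4+\tfrac{168}5\zeta_2-24\zeta_3
  +\big(\tfrac{1477}{40}-\tfrac{2431}{25}\zeta_2+\tfrac{138}5\zeta_3
  +72\zeta_4\big)u\nonumber\\
  &+\big(\tfrac{12353}{600}+\tfrac{81947}{750}\zeta_2-\tfrac{1531}{25}\zeta_3
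  +\tfrac{663}5\zeta_4-36\zeta_5-72\zeta_2\zeta_3\big)u^2+\ldots\,,\nonumber\\
  Y_3={}&\tfrac{18}{u^4}-\tfrac{2001}{40}+68\zeta_2-\tfrac{504}5\zeta_3
  +144\zeta_4\nonumber\\
  &+\big(-\tfrac{11671}{150}-\tfrac{1027}{10}\zeta_2+\tfrac{8993}{25}\zeta_3
  +\tfrac{846}5\zeta_4+36\zeta_5-288\zeta_2\zeta_3\big)u+\ldots\,,\nonumber\\
  Y_4={}&\tfrac{72}{u^5}+\tfrac{1391}{12}+\tfrac{1040}9\zeta_2-272\zeta_3
  +\tfrac{70304}{77}\zeta_4-576\zeta_5+\ldots\,.
  \label{Yexp}
\end{align}
All subleading poles cancel, as they must.

We can now state the five-loop result. For $\mu=M$ write
$Z_4=\sum_{j+k=4}z_{jk}\,n_l^jn_h^k$. Inserting Eq.~(\ref{Yexp}) into
Eq.~(\ref{all}) with $c=5/3$ gives
\begin{align}
  z_{40}&=-\frac{706183}{4199040}-\frac{1301\pi^2}{8748}
  -\frac{2129\zeta_3}{1944}-\frac{187\pi^4}{3888}-\frac{121\zeta_5}{90}
  -\frac{4\pi^2\zeta_3}{27}\,,\nonumber\\
  z_{31}&=-\frac{2817583}{1049760}-\frac{4865\pi^2}{8748}
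  -\frac{1175\zeta_3}{486}+\frac{313\pi^4}{4860}+\frac{58\zeta_5}{45}
  +\frac{8\pi^2\zeta_3}{27}\,,\nonumber\\
  z_{22}&=-\frac{25018163}{3499200}-\frac{39941\pi^2}{364500}
  +\frac{19747\zeta_3}{8100}-\frac{31\pi^4}{1800}+\frac{19\zeta_5}{15}
  +\frac{4\pi^2\zeta_3}{9}\,,\nonumber\\
  z_{13}&=-\frac{35837387}{5248800}+\frac{6853\pi^2}{8748}
  +\frac{45733\zeta_3}{12150}+\frac{169\pi^4}{24300}+\frac{2\zeta_5}{5}
  -\frac{16\pi^2\zeta_3}{27}\,,\nonumber\\
  z_{04}&=-\frac{9212263}{4199040}+\frac{7\zeta_3}{1944}
  +\frac{7463\pi^4}{4490640}+\frac{53\zeta_5}{30}\,.
  \label{main}
\end{align}
The first line is the known massless term, and the other four are new. For
other values of $\mu$ one only changes $c$ in Eq.~(\ref{all}). With the QCD
colour factors,
\begin{align}
  z_m^{(5)}={}&-0.899099\,n_l^4+0.003848\,n_l^3n_h-0.032668\,n_l^2n_h^2
  \nonumber\\
  &-0.042475\,n_ln_h^3-0.016315\,n_h^4+\ldots\,.
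\end{align}
For $n_h=1$ the new terms sum to $-0.564$ for the top quark ($n_l=5$) and to
$-0.463$ for the bottom quark ($n_l=4$). This is 0.1\% and 0.2\% of the
respective $n_l^4$ term, so within these colour structures the heavy-quark
loops can safely be neglected in applications.

The mass of a lighter quark matters more, because it enters
linearly~\cite{Gray}. The linear term comes from gluon momenta of the order of
that mass, as was exploited in Refs.~\cite{HM,Hoang}. We now show that the
terms of order $x$ and $x^2$ are given by the functions already computed,
expanded around $u=3/2$ and $u=1$.

Set $\mu=M$, $n_0=n_l+n_m$ and $p=\sqrt y$. By Eq.~(\ref{int}),
\begin{equation}
  Z_n(x)-Z_n(0)=-\frac1{3^n}\sum_{i=1}^n\binom ni n_m^i
  \int_0^\infty\dd p\,\rho_i(p)\,D^i(p^2/x^2)\,,
\end{equation}
where $\rho_i\,\dd p=\frac14W(n_0P_l+n_hP_h)^{n-i}\dd t$. Define
$\bar\rho_i=(n_0P_l)^{n-i}$, $d_1=6x^2/p^2$ and $d_i=0$ for $i>1$, and split
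\begin{equation}
  \rho_iD^i=\bar\rho_iD^i+(\rho_i-\bar\rho_i)\,d_i
  +(\rho_i-\bar\rho_i)(D^i-d_i)\,.
  \label{split}
\end{equation}
For small $p$ we have $\frac14W\dd t=[1+O(p^2)]\,\dd p$ and $P_h=O(p^2)$. Hence
$\rho_i-\bar\rho_i$ is bounded by a constant times
$\min(p^2,1)(1+|\ln p|)^{n-1}$. By Eq.~(\ref{limits}), $D^i-d_i$ is
$O(x^2/p^2)$ for $p<x$ and $O\big(x^4p^{-4}[1+\ln(p/x)]\big)$ for $p>x$. All
three terms in Eq.~(\ref{split}) are thus integrable, and the last one
contributes $O(x^3\ln^{n-1}x)$.

In the first two terms we insert a factor $y^{-\delta}$ and continue
analytically as before. Integrals of pure powers and logarithms then vanish.
In the first term we rescale $p\to xp$ beforehand and use
$\int\dd p\,y^{-\delta}H^k=O_k(\frac32+\delta)$, which holds because
$\dd p=\frac12s\sqrt y\,\dd t$. The second term leads to $Y_k(1+\delta)$.
Writing $O_k(\frac32+\delta)=\frac34\pi^2\,16^{-\delta}o_k(\delta)$, with
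$o_0=0$, we obtain
\begin{align}
  Z_n(x)={}&Z_n(0)-\frac{3\pi^2x}{4\cdot3^n}\,
  {\cal S}_n[o(\delta);\Lambda,n_l,n_m]\nonumber\\
  &-\frac{3n\,n_mx^2}{2\cdot3^n}\,
  {\cal S}_{n-1}\big[Y(1+\delta);-\tfrac53n_f,n_0,n_h\big]
  +O(x^3\ln^{n-1}x)\,,
  \label{allx}
\end{align}
where $\Lambda=n_0(\ln x^2-\frac53)+4n_l\ln2$, and $Z_n(0)$ is
Eq.~(\ref{all}) with $n_l\to n_0$.

At $u=\frac32+\delta$ the first line of Eq.~(\ref{A}) gives
\begin{align}
  A_1&=-\tfrac{\pi^2}{16}\,16^{-\delta}\big[1+\delta+(4\zeta_2-1)\delta^2
  +(1+4\zeta_2-2\zeta_3)\delta^3+\ldots\big]\,,\nonumber\\
  A_3&=A_1\big[12\zeta_2-24+(96-84\zeta_3)\delta+\ldots\big]\,,
\end{align}
and Eqs.~(\ref{Y}) and~(\ref{e}) lead to
\begin{align}
  o_1&=1+3\delta+(5+4\zeta_2)\delta^2+(11+12\zeta_2-2\zeta_3)\delta^3+\ldots\,,
  \nonumber\\
  o_2&=\tfrac{34}{15}-\tfrac{2614}{225}\delta
  +\big(-\tfrac{143366}{3375}+\tfrac{136}{15}\zeta_2\big)\delta^2+\ldots\,,
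  \nonumber\\
  o_3&=3+\tfrac{909}{64}\zeta_2+\big(\tfrac{33479}{480}
  +\tfrac{9561}{256}\zeta_2-\tfrac{6363}{64}\zeta_3\big)\delta+\ldots\,,
  \nonumber\\
  o_4&=\tfrac{20}{27}+\tfrac{1167329}{18480}\zeta_2+\ldots\,.
\end{align}
The integral $A_a(1+\delta)$ equals $I_{a,1}$ at $u=\delta$, so it follows from
Eqs.~(\ref{IBP}) and~(\ref{Aexp}). All poles in $\delta$ cancel in $Y_k$, and
\begin{align}
  Y_0(1+\delta)&=-3+3\delta-(9+6\zeta_2)\delta^2
  +(15+6\zeta_2-6\zeta_3)\delta^3+\ldots\,,\nonumber\\
  Y_1(1+\delta)&=-3+\big(\tfrac{27}2-6\zeta_2\big)\delta
  -\tfrac{93}4\delta^2+\ldots\,,\nonumber\\
  Y_2(1+\delta)&=-9+\tfrac{192}{35}\zeta_2+\big(\tfrac{1317}{70}
  -\tfrac{31488}{1225}\zeta_2+\tfrac{612}{35}\zeta_3\big)\delta+\ldots\,,
  \nonumber\\
  Y_3(1+\delta)&=-\tfrac{243}{35}+\tfrac{4464}{175}\zeta_2
  -\tfrac{576}{35}\zeta_3+\ldots\,.
\end{align}
The five-loop result with two masses is therefore
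\begin{equation}
  Z_4(x)=\sum_{j+k=4}z_{jk}\,n_0^jn_h^k-\frac{\pi^2}{108}\,C_1\,x
  -\frac{2n_m}{27}\,C_2\,x^2+O(x^3\ln^3x)\,,
  \label{mainx}
\end{equation}
with
\begin{align}
  C_1={}&4n_m\Lambda^3+\Big(\frac{68}5n_m^2-36n_ln_m\Big)\Lambda^2\nonumber\\
  &+\Big[(120+16\pi^2)n_l^2n_m+\frac{10456}{75}n_ln_m^2
  +\Big(12+\frac{303\pi^2}{32}\Big)n_m^3\Big]\Lambda\nonumber\\
  &+(48\zeta_3-48\pi^2-264)\,n_l^3n_m
  +\Big(\frac{272\pi^2}{15}-\frac{573464}{1125}\Big)n_l^2n_m^2\nonumber\\
  &+\Big(\frac{6363\zeta_3}{16}-\frac{3187\pi^2}{128}
  -\frac{33479}{120}\Big)n_ln_m^3
  +\Big(\frac{20}{27}+\frac{1167329\pi^2}{110880}\Big)n_m^4\,,\nonumber\\
  C_2={}&\Big(36\zeta_3+4\pi^2-\frac{100}9\Big)n_0^3+\frac{313}6n_0^2n_h
  +\Big(\frac{18947}{210}-\frac{2106\pi^2}{1225}
  -\frac{1836\zeta_3}{35}\Big)n_0n_h^2\nonumber\\
  &+\Big(\frac{8488}{315}-\frac{8\pi^2}{25}-\frac{576\zeta_3}{35}\Big)n_h^3\,.
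\end{align}

Finally we compare with earlier work. For $n=3$ and $\mu=M$, Eq.~(\ref{all})
gives
\begin{align}
  Z_3={}&\Big(\frac{42979}{186624}+\frac{89\pi^2}{648}+\frac{317\zeta_3}{432}
  +\frac{71\pi^4}{4320}\Big)n_l^3
  +\Big(\frac{128515}{62208}+\frac{\pi^2}6+\frac{5\zeta_3}{144}
  -\frac{19\pi^4}{480}\Big)n_l^2n_h\nonumber\\
  &+\Big(\frac{1042607}{311040}-\frac{2531\pi^2}{5400}-\frac{623\zeta_3}{720}
  +\frac{31\pi^4}{1440}\Big)n_ln_h^2
  +\Big(\frac{1414991}{933120}-\frac{359\zeta_3}{2160}
  -\frac{13\pi^4}{864}\Big)n_h^3\,.
\end{align}
This agrees term by term with Refs.~\cite{Lee,FLSS21}, where four-loop
on-shell integrals were reduced in $d$ dimensions. Table~\ref{tabcomp} compares
Eq.~(\ref{allx}) for $n=3$ with Eq.~(5.1) of Ref.~\cite{FLSS26}, again with
agreement. Every function in Eq.~(\ref{e}) enters these comparisons. At five
loops, $-324\,z_{40}=3495.6957$ is the coefficient $r_4$ in Table~1 of
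Ref.~\cite{BB95}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|c|l}
 term & this work & Ref.~\cite{FLSS26}\\ \hline
 $x\,n_l^2n_m$ & $-\frac{\pi^2}{72}\big(\ell^2-6\ell+10+\frac43\pi^2\big)$
   & $-2.432721$\\
 $x\,n_ln_m^2$ & $-\frac{\pi^2}{72}\big(\frac{4864}{225}-\frac{16}{15}\ell\big)$
   & $-2.801614$\\
 $x\,n_m^3$ & $-\frac{101}{9216}\pi^4$ & $-1.067526$\\
 $x^2n_l^2n_m$ & $\frac{49}{108}+\frac{\pi^2}{18}$ & $+1.002015$\\
 $x^2n_ln_hn_m$ & $\frac{71}{108}-\frac{\pi^2}{18}$ & $+0.1090961$\\
 $x^2n_h^2n_m$ & $\frac{11}{54}-\frac{8\pi^2}{315}$ & $-0.04695292$
\end{tabular}
\caption{\label{tabcomp}Light-quark mass terms without $\ln x$ in $z_m^{(4)}$
  for QCD colour factors and $\mu=M$. Here $\ell=4\ln2-5/3$.}
\end{center}
\end{table}

In summary, we have extended the analytic $\MSbar$-OS relation from four to
five loops for all colour structures with the maximal number of quark loops.
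The results are Eq.~(\ref{main}) for one massive quark and Eq.~(\ref{mainx})
for two. Equations~(\ref{all}), (\ref{Y}) and~(\ref{allx}) give the same
structures at any higher order without further integration. They can serve as
building blocks and as exact checks for a future complete five-loop
calculation.

\end{document}
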